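\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pv}{\mathsf{p}}
\newcommand{\Pt}{\widetilde P}
\newcommand{\tv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}
\newcommand{\indep}{\perp\!\!\!\perp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{Invariance to the base measure accounts for the robustness of the conditional permutation test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conditional permutation test of Berrett, Wang, Barber and Samworth uses a working model for $X|Z$ to test whether $X\indep Y|Z$. Its excess Type~I error is at most the total variation distance between the true and working laws of the sample. We show that the right quantity is the minimum $D$ of this distance over all changes of base measure. For every sample size, design and working model, the worst-case excess at a fixed level lies between a constant times $\omega D$ and $D$, where $\omega$ is the mass common to the true conditional distributions. The factor $\omega$ is optimal. If $(X,Z)$ has a positive, square-integrable density relative to the product of its marginals, this factor can be removed, at the cost of an additive term that vanishes uniformly over all working models. The test is then asymptotically valid for every statistic if and only if $D\to0$ in probability, and no smaller integrability exponent suffices. For the Markov chain implementation of the test, we give upper and lower bounds that need neither overlap nor integrability.
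\end{abstract}

\section{Introduction}
Testing conditional independence requires some knowledge of the distribution of the data \cite{SP}. The conditional randomization test (CRT) of Cand\`es et al.\ \cite{CFJL} and the conditional permutation test (CPT) of Berrett et al.\ \cite{BWBS} take this knowledge to be a model $Q$ for $X|Z$. Both are exact, for any test statistic, when $Q$ equals the true conditional distribution $Q_\star$.

In applications $Q\ne Q_\star$, and the main guarantee is \cite[Theorem~4]{BWBS}: for either test, the null probability of rejecting at level $\alpha$ is at most
\begin{equation}\label{eq:old}
\alpha+\tv\big(Q_\star^n(\cdot|\Z),Q^n(\cdot|\Z)\big).
\end{equation}
For the CRT this is tight, given many resamples and an adversarial level \cite[Theorem~5]{BWBS}. For the CPT it need not be, since that test is unchanged when the working density is multiplied by a function of $x$. Berrett et al.\ point this out, and report finding no simple description of the worst case.

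This invariance lets us minimize \eqref{eq:old} over the base measure. The question is whether anything more can be gained. The CPT conditions on all the order statistics of the $X$ sample, so it is protected against every symmetric reweighting of the joint density. Changes of base measure are only the reweightings of product form. We show that, under weak conditions on $Q_\star$, they nevertheless account for all of the test's robustness, up to a constant factor.

\subsection{Summary of contributions}
Let $D$ be the distance in \eqref{eq:old}, minimized over the base measure. Theorem~\ref{thm:overlap} shows that the worst-case excess Type~I error of the CPT has order $D$, in finite samples, when the true conditional distributions overlap. Theorem~\ref{thm:iid} replaces overlap by square integrability, which allows unbounded confounders. Theorem~\ref{thm:sharp} shows that both the dependence on the overlap and the exponent two are optimal. Theorem~\ref{thm:mcmc} treats the Markov chain sampler, for which we obtain a bound that can be far below $D$.

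None of these results is local. The working model need not be close to the truth, and the ratio of the two densities need not be bounded or smooth. The lower bounds hold at every level and for any number of resamples.

\section{Background}
We observe i.i.d.\ triples $(X_i,Y_i,Z_i)$, $i=1,\dots,n$, in standard Borel spaces, and collect them in vectors $\X,\Y,\Z$. The working model $Q$ is chosen independently of the data. The distributions $Q(\cdot|z)$ and $Q_\star(\cdot|z)$ have densities $q(\cdot|z)$ and $q_\star(\cdot|z)$ relative to a common measure. We assume that $q>0$ wherever $q_\star>0$, so that the data are possible under the working model. Write
\[
p_i=q_\star(\cdot|Z_i),\qquad q_i=q(\cdot|Z_i),\qquad P(\x)=\prod_ip_i(x_i),\qquad Q^n(\x)=\prod_iq_i(x_i).
\]
We use the same symbol for a distribution and its density. The letters $c,C$ denote positive absolute constants, which may change between occurrences.

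\subsection{The conditional permutation test}
The exact CPT draws $M\ge1$ rearrangements $\X^{(1)},\dots,\X^{(M)}$ of $\X$, independently given the data. It selects the permutation $\pi$ with probability proportional to $Q^n(\X_\pi)$.

The exchangeable sampler \cite[Algorithm~2]{BWBS} works in sweeps. A sweep picks $\lfloor n/2\rfloor$ disjoint pairs of indices uniformly at random, and applies an exact CPT draw within each pair. As in Besag and Clifford \cite{BC}, the sampler runs $S\ge1$ sweeps from $\X$, and then obtains each copy by a further $S$ sweeps from the resulting vector.

For either method, $\X,\X^{(1)},\dots,\X^{(M)}$ are exchangeable if $\X\sim Q^n$ \cite[Theorems~1 and~3]{BWBS}. Given a statistic $T$, put $T_0=T(\X,\Y,\Z)$ and $T_m=T(\X^{(m)},\Y,\Z)$. We use the p-value
\[
\pv=\frac{\#\{m\ge1:T_m>T_0\}+V\cdot\#\{m\ge0:T_m=T_0\}}{M+1},
\]
with $V$ independent and uniform on $[0,1]$. Taking $V=1$ gives the p-value of \cite{BWBS}, to which all our upper bounds therefore apply. Random tie-breaking is needed for finite-sample lower bounds, since discreteness alone can make a permutation test conservative.

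\subsection{Related work}
The results closest to ours are Theorems~4 and~5 of \cite{BWBS}. Related guarantees are known for conditional randomization rank tests \cite{ZKL} and for weighted permutations in matched designs \cite{PH}. Niu et al.\ \cite{NCDK} study the robustness of the CRT with a particular statistic. For uniform permutations within bins of $Z$, Kim et al.\ \cite{KNBW} prove upper and lower bounds on the Type~I error, and Chen, Hore and Barber \cite{CHB} sharpen the upper bounds and allow adaptive bins.

The information in unordered samples has been studied in other settings. Harchaoui, Liu and Pal \cite{HLP} show that, given the two marginal samples, the conditional mean of a fixed sum $\sum_if(X_i,Z_i)$ is additive to first order. This is a linearized form of the phenomenon studied here. The second moment expansion behind our Lemma~\ref{lem:unordered} comes from work on broken samples \cite{BH,JWX}; Han and Niles-Weed \cite{HNW} give related bounds for permutation mixtures. Our use of the common part of the densities $p_i$ resembles the privacy blanket of Balle et al.\ \cite{BBGN}.

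\section{Robustness of the exact CPT}
Assume that $X\indep Y|Z$, and define the worst-case excess Type~I error
\[
\Err_\alpha=\sup_T\PP\{\pv\le\alpha\mid\Y,\Z\}-\alpha .
\]
For $h\ge0$ with $0<\int hq_i<\infty$ for every $i$, let $Q_h^n$ be the product of the densities $hq_i/\int hq_i$. Set
\[
D=\inf_h\tv(P,Q_h^n),\qquad \bar\alpha=\min\{\alpha,1-\alpha\}.
\]
Both $\Err_\alpha$ and $D$ are functions of $\Z$, and $h$ may depend on $\Z$.

We begin with an elementary reduction. Let $L=P/Q^n$ and
\begin{equation}\label{eq:A}
A=\E_{\X\sim P}\sgn\big(L(\X)-L(\X^{(1)})\big)
=\tfrac12\,\E_{\X\sim Q^n}\big|L(\X)-L(\X^{(1)})\big|,
\end{equation}
where the second equality follows from exchangeability under $Q^n$.

\begin{lemma}\label{lem:reduce}
For the exact CPT and for the exchangeable sampler, $\bar\alpha A/4\le\Err_\alpha\le\min\{A,D\}$.
\end{lemma}
\begin{proof}
The bound by $D$ combines \eqref{eq:old} with the invariance noted in \cite{BWBS}. Indeed, $Q_h^n/Q^n$ is a symmetric function, so the $M+1$ vectors are exchangeable and $\pv$ is uniform when $\X\sim Q_h^n$. Passing to $\X\sim P$ changes probabilities by at most $\tv(P,Q_h^n)$.

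Now list the $M+1$ vectors in random order. Given the list, each entry is the original with probability proportional to its value of $L$. Hence $T=L$ maximizes the rejection probability at every level, and gives $\pv$ a nonincreasing density. So $\alpha\mapsto\Err_\alpha$ is concave and vanishes at $0$ and $1$. Its integral is
\[
I=\tfrac12-\E[\pv\mid\Y,\Z]=\frac{M}{2(M+1)}\,A ,
\]
and concavity gives $\bar\alpha I\le\Err_\alpha\le2I$.
\end{proof}

The quantity $A$ involves the full distribution of a weighted random permutation. The work lies in comparing it with a distance between product measures. Our first result does so in terms of the overlap
\[
\omega=\int\min_{1\le i\le n}p_i .
\]
The remaining proofs are in Appendix~\ref{app}.

\begin{theorem}\label{thm:overlap}
For all $n$, $M$, $\alpha$, $\Z$, $Q_\star$ and $Q$, the exact CPT satisfies
\[
c\,\bar\alpha\,\omega\,D\le\Err_\alpha\le D .
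\]
\end{theorem}

With unbounded confounders, $\omega$ often tends to zero as $n$ grows. The next theorem removes this factor.

\begin{theorem}\label{thm:iid}
Suppose that the law of $(X,Z)$ has a density $\rho>0$ relative to the product $P_X\times P_Z$ of its marginals, and that $\rho\in L^2(P_X\times P_Z)$. There is a sequence $\epsilon_n\to0$, depending only on this law, such that for all $n$, $M$, $\alpha$ and $Q$ the exact CPT satisfies
\[
c\,\bar\alpha\,\E[D]-\epsilon_n\le\E[\Err_\alpha]\le\E[D].
\]
In particular, fix $\alpha\in(0,1)$ and any sequence of working models. The CPT has asymptotic level $\alpha$ for every sequence of statistics if and only if $D\to0$ in probability.
\end{theorem}

The constant $c$ does not depend on the law of $(X,Z)$. Positivity of $\rho$ is used only to show that the maximal correlation of $X$ and $Z$ is below one, and can be replaced by that condition.

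It is natural to ask whether $\Err_\alpha$ has order $D$ with no condition on $Q_\star$. It does not, and each theorem is sharp in the following sense.

\begin{theorem}\label{thm:sharp}
(a) For every $n\ge3$ and $\omega\in(0,1/2)$, there are a design and models $Q_\star,Q$ with overlap $\omega$ such that $D\ge\omega/30$ and $\Err_\alpha\le4\omega^2$ for all $\alpha,M$.

(b) There is a law of $(X,Z)$ with $\rho>0$ and $\rho\in L^r(P_X\times P_Z)$ for every $r<2$, and there are working models such that, along a sequence of sample sizes, $\E[D]\to1$ while $\E[\Err_\alpha]\to0$ uniformly in $\alpha,M$.
\end{theorem}

\subsection{When do the lower bounds apply?}
\paragraph{Discrete data} If $X$ is binary and $\PP\{X=1|Z\}\in[\delta,1-\delta]$, then $\omega\ge2\delta$. Here a change of base measure is a shift in the log-odds. Up to constants, the CPT is therefore as robust as a CRT supplied with the best intercept, and no more. If $X$ takes $k$ values, then $\iint\rho^2\le k$. So Theorem~\ref{thm:iid} applies whenever the conditional probabilities are positive, however small they may be.

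\paragraph{Gaussian data} Let $X|Z\sim\mathcal N(\mu(Z),\sigma^2)$. If $\mu$ takes values in an interval of length $w\sigma$, then $\omega\ge2\Phi(-w/2)$. If $(X,Z)$ is jointly Gaussian with multiple correlation $R<1$, as in the linear simulations of \cite{BWBS}, then $\iint\rho^2=1/(1-R^2)$. Neither case restricts the dimension of $Z$ or requires $Q$ to be Gaussian.

\section{Robustness of the exchangeable sampler}
A bounded number of sweeps can make the test more robust than its exact version. Let $P_{ij}=p_i\times p_j$, and let $\Pt_{ij}$ be the law of an exact CPT copy of the two-point sample $(X_i,X_j)$. Define
\[
D_2=\E_\sigma\,\tv\Big(\prod_{\{i,j\}\in\sigma}P_{ij},\ \prod_{\{i,j\}\in\sigma}\Pt_{ij}\Big),
\]
where $\sigma$ is the random pairing used in a sweep. This is again a distance between product measures, and it involves no optimization.

\begin{theorem}\label{thm:mcmc}
For all $n$, $M$, $S$, $\alpha$, $\Z$, $Q_\star$ and $Q$, the exchangeable sampler satisfies
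\[
\bar\alpha D_2/4\le\Err_\alpha\le\min\{D,\,4SD_2\}.
\]
Moreover $D_2\le2D$.
\end{theorem}

For fixed $S$, this determines the order of the worst-case error in every model. The gain over $D$ can be arbitrarily large. For example, let $n\ge3$, let $p_i$ be uniform on $\{i,i+1\}$ modulo $n$, and let $q_i$ give these points masses $1/3$ and $2/3$. No swap can alter the data, so $D_2=0$. Under any $Q_h^n$, either some coordinate is degenerate or the $n$ odds of $i+1$ against $i$ multiply to $2^n$. Thus $D\ge1/6$.

\section{Discussion}
Under either of our conditions, the bound \eqref{eq:old} becomes sharp for the CPT once it is minimized over the base measure. Errors in the association between $X$ and $Z$ therefore cannot be hidden from every statistic by permuting.

Several questions remain. We have not optimized the constants, and do not claim the right dependence on $\alpha$ as $\alpha\to0$. The bounds of Theorem~\ref{thm:mcmc} differ by a factor of order $S$. For the exact CPT outside Theorems~\ref{thm:overlap} and~\ref{thm:iid}, we have only the implicit description in Lemma~\ref{lem:reduce}, and Theorem~\ref{thm:sharp} shows that $D$ cannot be the answer in general. Finally, particular statistics may behave much better than the worst one.

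\appendix
\section{Proofs}\label{app}
Let $\Pt$ be the law of an exact CPT copy given $\Z$, and put $\Delta=\tv(P,\Pt)$. Since $A$ is the total variation distance between the laws of $(\X,\X^{(1)})$ and $(\X^{(1)},\X)$, we have $\Delta\le A$. By Lemma~\ref{lem:reduce}, it suffices in Theorems~\ref{thm:overlap} and~\ref{thm:iid} to bound $D$ in terms of $\Delta$.

We have $\Pt=HQ^n$, where
\[
H(\x)=\frac{\sum_\pi P(\x_\pi)}{\sum_\pi Q^n(\x_\pi)}\qquad(0/0=0)
\]
is invariant under separate permutations of $\x$ and $\Z$. Put $\ell=\Pt/P$, and $f_i=\log(q_i/p_i)$ where $p_i>0$. Since $\min\{1,|\log\ell|\}\le2|\ell-1|$,
\begin{equation}\label{eq:basic}
\E_P\min\Big\{1,\Big|\sum_if_i(X_i)+\log H(\X)\Big|\Big\}\le4\Delta .
\end{equation}
Throughout, $\bar p=\sum_ip_i$, and differentials refer to the base measure.

Both proofs have three steps. We first rescale $q$ so that it is close to $q_\star$ at typical observations. We then control the mass that it puts elsewhere, and finally construct $h$.

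\subsection{Proving the finite-sample bound}
Let $\psi(u)=\min\{u^2,u\}$ for $u\ge0$.

\begin{lemma}\label{lem:points}
Let $(u_e)$ be a finite random family in $[0,1]$, and let $\Lambda$ be a finite measure on $[0,1]$. Suppose that the family has intensity measure between $\Lambda/4$ and $\Lambda$, and that the ordered pairs $(u_e,u_{e'})$, $e\ne e'$, have intensity measure at most $\Lambda\times\Lambda$. If $0<t\le1$ and $\int\psi(u/t)\,d\Lambda\ge1$, then $\E\min\{1,\|u\|_2\}\ge ct$.
\end{lemma}
\begin{proof}
First suppose that $s=\int_{u\le t}(u/t)^2d\Lambda\ge1/2$. Then $Y=\sum_e(u_e/t)^2\One{u_e\le t}$ has $\E Y\ge s/4$ and $\E Y^2\le s+s^2\le3s^2$. By the Paley--Zygmund inequality, $Y\ge1/16$ with probability at least $1/192$.

Otherwise $I=\int_{u>t}u\,d\Lambda\ge t/2$. Put $N=\Lambda((t,1])$, and keep each point exceeding $t$ independently with probability $\theta=\min\{1,1/(8N)\}$. The largest kept point is at least $\sum u_e-\sum_{e\ne e'}u_e$, where both sums run over kept points. So $\E\max_eu_e\ge\theta I/4-\theta^2IN\ge\theta I/8$. Since $I\ge tN$, we have $\theta I\ge t/8$.
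\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Assume $\omega>0$. Put $m=\min_ip_i$ and $w_j=p_j/\bar p$, with $w_j=0$ where $\bar p=0$. Fix $t>C_0\Delta$, where $C_0\ge1$ is a large absolute constant. We prove $D\le Ct/\omega$, and may assume $t\le1/8$.

\emph{Step 1: many independent swaps.}
Given $\X$, mark the indices independently. With probability $1/2$, index $i$ is \emph{active} and points to an index drawn from $(w_j(X_i))_j$. With probability $m(X_i)/(2p_i(X_i))$ it is \emph{passive}. Otherwise it is unmarked. Call $(i,j)$ \emph{free} if $i$ points to $j$, $j$ is passive, and no other index points to $i$ or $j$. Free pairs are disjoint.

For $i\ne j$, the event that $i$ points to $j$ and $j$ is passive has, at $(X_i,X_j)=(x,y)$, the density
\begin{equation}\label{eq:intensity}
\frac{p_i(x)p_j(x)}{4\bar p(x)}\,m(y).
\end{equation}
This is symmetric in $i,j$. Hence reversing a free pair, by exchanging its two values and its two roles, preserves the law of the marked sample on the event that the pair is free. Reversals commute and leave the collection of unordered free pairs unchanged. We may therefore reverse each free pair independently with probability $1/2$ without changing the law.

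A reversal leaves $H$ unchanged and alters $\sum_kf_k(X_k)$ by $\pm\lambda$, where
\[
\lambda=f_i(x)-f_i(y)-f_j(x)+f_j(y).
\]
Given the marked sample before the reversals, the sum in \eqref{eq:basic} is thus a constant plus $\frac12\sum_e\pm\lambda_e$, with independent fair signs. By symmetry and Paley--Zygmund, its absolute value is at least $\|\lambda\|_2/4$ with probability at least $3/32$. With $u_e=\min\{1,|\lambda_e|\}$, we obtain $\E\min\{1,\|u\|_2\}\le C\Delta$.

Let $\Lambda$ be the image of \eqref{eq:intensity}, summed over $i\ne j$, under $\min\{1,|\lambda|\}$. Index $k$ points into $\{i,j\}$ with probability $\frac12\int p_k(w_i+w_j)$. These probabilities are at most $1/2$ and sum to one. As $1-x\ge4^{-x}$ on $[0,1/2]$, no other index points into the pair with probability at least $1/4$. Independence across disjoint pairs gives the other hypothesis of Lemma~\ref{lem:points}. For large $C_0$ we conclude that $\int\psi(u/t)\,d\Lambda\le1$.

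For $m(y)>0$ and $\bar p(x)>0$, let $b(x,y)$ be the smallest median of $\xi_i=f_i(x)-f_i(y)$ under the weights $w_i(x)$. Define
\[
g_i(x,y)=q_i(x)e^{-f_i(y)-b(x,y)},
\]
and set $g_i=0$ where $\bar p(x)=0$. Where $p_i(x)>0$ we have $\log(g_i/p_i)=\xi_i-b$, and we put $v_i=\min\{1,|\xi_i-b|\}$. The indices $j$ with $|\xi_i-\xi_j|\ge|\xi_i-b|$ have total weight at least $1/2$. Therefore
\begin{equation}\label{eq:a}
\int m(y)a(y)\,dy\le8,\qquad\text{where }\ a(y)=\sum_i\int p_i(x)\,\psi\big(v_i(x,y)/t\big)\,dx .
\end{equation}

\emph{Step 2: excess mass.}
Define
\[
e_j=g_j\One{g_j>3p_j},\qquad\bar e=\sum_je_j,\qquad\eta(y)=\int\min\{\bar p(x),\bar e(x,y)\}\,dx .
\]
We claim that
\begin{equation}\label{eq:gamma}
\gamma:=\int m(y)\min\{1,\eta(y)\}\,dy\le C\Delta .
\end{equation}
Put $\theta(y)=\min\{1,1/\eta(y)\}$. For $i\ne j$ let
\begin{align*}
s_{ij}(\x)&=\theta(y)\,\frac{m(y)}{p_j(y)}\,\frac{e_j(x,y)\,\One{0<g_i(x,y)\le p_i(x)}}{\max\{\bar p(x),\bar e(x,y)\}}
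&&\text{at }(x,y)=(x_i,x_j),\\
s'_{ij}(\x)&=\frac{m(y)}{p_i(y)}\,w_i(x)\One{e_j(x,y)>0}
&&\text{at }(x,y)=(x_j,x_i).
\end{align*}
Both are taken to be zero when $m(y)\bar p(x)=0$. Let $\mu$ be the measure on triples $(i,j,\x)$ with density $P(\x)s_{ij}(\x)$. By the choice of the median, its mass lies in $[\gamma/2,\gamma]$.

Write $\x'$ for $\x$ with entries $i,j$ exchanged. By symmetry of $H$,
\[
\frac{\Pt(\x')}{\Pt(\x)}=\frac{g_j(x_i,x_j)\,p_i(x_j)}{g_i(x_i,x_j)\,p_j(x_j)}
\]
wherever the density of $\mu$ is positive. At such points it follows that
\begin{equation}\label{eq:flow}
\ell(\x')\ge3\ell(\x),\qquad \Pt(\x)s_{ij}(\x)\le\Pt(\x')s'_{ij}(\x'),
\end{equation}
where $\ell(\x')=\infty$ is allowed.

Each of the arrays $(s_{kl})$ and $(s'_{kl})$ has three properties.
\begin{enumerate}
\item Every entry is at most one.
\item If coordinate $k$ is fixed at any value and the others follow $P$, then row $k$ and column $k$ each have expected sum at most one. For $s$, these expectations are at most $\omega$ and $\theta\eta$. For $s'$, they are at most $\int\bar pw_k=1$ and $\omega$.
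\item Under $P$, the whole array has expected sum at most one. For $s$, the bound is $\gamma\le\omega$. For $s'$, it is $t\int ma\le8t$, since $v_l=1$ wherever $p_l>0$ and $e_l>0$.
\end{enumerate}
Under $\mu$, given $(i,j,x_i,x_j)$, the other coordinates still follow $P$. So $\sum_{k,l}s_{kl}(\x)$ and $\sum_{k,l}s'_{kl}(\x')$ each have conditional mean at most $2+4+1=7$. Both are at most $28$ on a set of $\mu$-mass at least $\gamma/4$.

On the part of this set where $\ell(\x)\le2/3$, we have $P(\x)\le3(P-\Pt)_+(\x)$. This part has mass at most $84\Delta$. On the rest, \eqref{eq:flow} gives $\ell(\x')\ge2$ and
\[
P(\x)s_{ij}(\x)\le\tfrac32\Pt(\x')s'_{ij}(\x')\le3(\Pt-P)_+(\x')\,s'_{ij}(\x').
\]
Changing variables to $\x'$ bounds its mass by $84\Delta$ as well. This proves \eqref{eq:gamma}.

\emph{Step 3: the base measure.}
By \eqref{eq:a} and \eqref{eq:gamma}, some $y$ satisfies $a(y)+\min\{1,\eta(y)\}/t\le C_1/\omega$, with $C_1\ge1$ absolute. Fix this $y$ and put $\tau=C_1t/\omega$. We may assume that $\tau$ is below a small absolute constant. Since $\psi(\kappa u)\le\kappa\psi(u)$ for $\kappa\le1$,
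\[
\eta(y)\le\tau,\qquad\sum_i\int p_i\,\psi(v_i/\tau)\le1 .
\]
Take $h=e^{-b}\One{\bar e\le\bar p}$ where $\bar p>0$, and $h=0$ elsewhere. Then $\hat q_i=g_i\One{\bar e\le\bar p}$ is proportional to $hq_i$. Let $p_i'=g_i$ where $p_i>0$ and $v_i\le\tau$, and $p_i'=p_i$ elsewhere. We have
\[
\sum_i\int\big(\sqrt{p_i'}-\sqrt{p_i}\big)^2\le C\tau^2,\qquad
\sum_i\|\hat q_i-p_i'\|_1\le C\eta(y)+C\sum_i\int_{v_i>\tau}p_iv_i\le C\tau .
\]
For the second bound, the set $\{\bar e>\bar p\}$ contributes at most $2\eta(y)$. On its complement, the terms with $e_i>0$ contribute at most $\eta(y)$, and the other nonzero terms satisfy $|g_i-p_i|\le2p_iv_i$.

Normalizing $p_i'$ and $\hat q_i$ changes these bounds only by constant factors. The Hellinger bound for products shows that $P$ is within $C\tau$ in total variation of the normalized product of the $p_i'$. By subadditivity, that product is within $C\tau$ of $Q_h^n$. Hence $D\le Ct/\omega$. Letting $t\downarrow C_0\Delta$ finishes the proof.
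\end{proof}

\subsection{Proving the bound under square integrability}
Let $\X_{()}$ denote the unordered list of the $X_i$'s, and let $\X_{(-i)}$ be this list with $X_i$ removed.

\begin{lemma}\label{lem:unordered}
Assume the conditions of Theorem~\ref{thm:iid}.

(a) Let $\rho'$ be another joint density with the same marginals. The total variation distance between the laws of $(\X_{()},\Z)$ under $\rho$ and $\rho'$ tends to zero, uniformly in $n$, as $\rho'\to\rho$ in $L^2(P_X\times P_Z)$.

(b) Let $\zeta$ be the maximum over $i,j$ of the total variation distance between the laws of $\X_{(-i)}$ and $\X_{(-j)}$ given $\Z$. Then $\E\zeta\to0$.
\end{lemma}
\begin{proof}
Let $\K$ be the Hilbert--Schmidt operator with kernel $\rho-1$, acting between the spaces of mean-zero functions, and let $\sigma_j$ be its singular values. By compactness, $\|\K\|=1$ would give nonconstant functions with $a(X)=b(Z)$ almost surely. This is impossible when $\rho>0$, so $\|\K\|<1$.

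After the $X_i$'s are shuffled uniformly, the sample has density
\[
\Psi(\x,\mathbf z)=\frac1{n!}\sum_\pi\prod_i\rho(x_{\pi(i)},z_i).
\]
This is the kernel of the $n$th symmetric power of $1\oplus\K$. Splitting symmetric functions by the degree of their Hoeffding components identifies that power with $\bigoplus_{l=0}^n\Sym^l\K$. Also
\begin{equation}\label{eq:gen}
\sum_{l\ge0}z^l\|\Sym^l\K\|_{\rm HS}^2=\prod_j(1-z\sigma_j^2)^{-1}.
\end{equation}
For some $z>1$, the right side stays bounded when $\K$ is replaced by any $\K'$ in a small Hilbert--Schmidt neighborhood. Now
\[
\|\Psi-\Psi'\|_2^2\le\sum_{l\ge0}\|\Sym^l\K-\Sym^l\K'\|_{\rm HS}^2 .
\]
Each term tends to zero as $\K'\to\K$, and \eqref{eq:gen} dominates the terms geometrically. This proves (a).

For (b), take a set $I$ of $k=\lfloor n/3\rfloor$ indices. Let $\Psi^I=\sum_l\Psi^I_l$ be the density of the shuffled $(X_i)_{i\in I}$ given $\Z$, split by Hoeffding degree. Then $\E\|\Psi_l^I\|_2^2=\|\Sym^l\K\|_{\rm HS}^2$. Write $\Psi_l^I=\sum_{J\subseteq I,\,|J|=l}\chi_l(x_J)$, with $\chi_l$ symmetric and of mean zero in each argument.

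For mean-zero $g$, the symmetrization of $g\otimes\Psi_l^I$ is a sum of $\binom{k+1}{l+1}$ orthogonal terms. Each has norm at most $\frac{l+1}{k+1}\|g\|_2\|\chi_l\|_2$. Different degrees are orthogonal, so
\[
\|\Sym(g\otimes\Psi^I)\|_2^2\le\frac{\|g\|_2^2}{k+1}\sum_l(l+1)\|\Psi_l^I\|_2^2 .
\]
The last sum has bounded expectation by \eqref{eq:gen}.

For $i,j\notin I$, take $g=\rho(\cdot,Z_i)-\rho(\cdot,Z_j)$. The left side then bounds the squared $L^1$ distance between the laws of the unordered samples on $I\cup\{i\}$ and on $I\cup\{j\}$. Adding the remaining observations cannot increase this distance. Since $\|\rho(\cdot,Z)\|_2^2$ is integrable, $\max_i\|\rho(\cdot,Z_i)\|_2^2=o_P(n)$. Finally, among three disjoint choices of $I$, one avoids any given pair. Thus $\zeta\to0$ in probability, and $\zeta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Put $\bar\Delta=\E\Delta$. We show that $\E D\le C\bar\Delta+o(1)$, where every $o(1)$ term depends only on $n$ and the law of $(X,Z)$. We may assume that $n$ is large and $\bar\Delta$ is below a small absolute constant.

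Restricting $h$ to the set where $P_X$ has positive density, we may use $P_X$ as the base measure. Then $q_\star=\rho$, and $q$ need no longer be normalized. Write $W_i=(X_i,Z_i)$, $f=\log(q/\rho)$ and $\phi(x)=\max\{-1,\min\{x,1\}\}$. Norms below are in $L^2$ of the joint law.

\emph{Step 1: a perturbation that preserves both marginals.}
Let $f^*$ be a bounded truncation of $f$ with $\PP\{f^*\ne f\}\le n^{-4}$. Consider the closed convex set
\[
\mathcal U=\big\{u:\ |u|\le1,\ \E[u|X]=\E[u|Z]=0\big\}.
\]
Let $u_s$ be the projection of $sf^*$ onto $\mathcal U$. It is continuous in $s$, and $u_0=0$. Choose the largest $s\in[0,1]$ with $v:=n\|u_s\|^2\le1/100$, and put $u=u_s$.

There is a function $g=sf^*-a(X)-b(Z)$ with
\begin{equation}\label{eq:clip}
\|\phi(g)-u\|\le n^{-2}.
\end{equation}
To see this, let $\Pi$ be the projection onto the additive functions $a(X)+b(Z)$, which form a closed space because $\|\K\|<1$. Let $u^\lambda$ minimize $\|u'-sf^*\|^2+\lambda\|\Pi u'\|^2$ over $|u'|\le1$. The first-order condition is $u^\lambda=\phi(sf^*-\lambda\Pi u^\lambda)$. Comparison with $u$ shows that $\|u^\lambda-sf^*\|\le\|u-sf^*\|$ and that $\Pi u^\lambda\to0$ as $\lambda\to\infty$. So every weak limit point equals $u$, and the norm inequality makes the convergence strong.

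Put
\[
F=\sum_ig(W_i),\qquad U=\sum_iu(W_i),\qquad J=\prod_i\big(1+u(W_i)\big).
\]
We bound $\E[(J-1)\phi(F)]$ from both sides. For any fixed set $I$ of indices, \eqref{eq:clip} gives
\begin{equation}\label{eq:tail}
\E\min\Big\{1,\Big(\sum_{i\in I}g(W_i)\Big)^2\Big\}
\le n\PP\{|g|>1\}+\E\Big(\sum_{i\in I}\phi(g(W_i))\Big)^2\le2v+o(1).
\end{equation}
Let $F_1=F-g(W_1)$. The difference $\phi(F)-\phi(F_1)$ never has the opposite sign to $g(W_1)$. When $|F_1|\le1/2$, its absolute value is at least $|\phi(g(W_1))|/2$. Hence
\[
\E[U\phi(F)]=n\,\E\big[u(W_1)\{\phi(F)-\phi(F_1)\}\big]\ge\tfrac v2(1-8v)-o(1).
\]
Also $\E(J-1-U)^2\le e^v-1-v\le v^2$. By \eqref{eq:tail} and Cauchy--Schwarz,
\[
\E[(J-1)\phi(F)]\ge\tfrac v2(1-8v)-v\sqrt{2v}-o(1)\ge v/4-o(1).
\]

For the upper bound, let $G=-s\log H-\sum_ia(X_i)-\sum_ib(Z_i)$, which is a function of $(\X_{()},\Z)$. By \eqref{eq:basic}, $\E\{\phi(F)-\phi(G)\}^2\le16\bar\Delta+o(1)$. The density $\rho'=\rho(1+u)$ has the same marginals as $\rho$, and
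\[
\iint(\rho'-\rho)^2=\E[\rho u^2]\le n^{-1/2}+\E\big[\rho\One{\rho>\sqrt n}\big]=o(1).
\]
Lemma~\ref{lem:unordered}(a) therefore gives $|\E[(J-1)\phi(G)]|=o(1)$. Since $\E(J-1)^2\le2v$, we find $v/4\le\sqrt{32v\bar\Delta}+o(1)$. Thus
\begin{equation}\label{eq:v}
v\le C\bar\Delta+o(1).
\end{equation}
In particular $v<1/100$, so $s=1$.

Replace $q$ by $qe^{-a-b}$, and redefine $f$, $f_i$ and $H$ accordingly. This changes neither the CPT nor the family of laws $Q_h^n$. Now $f=g$ outside a set of probability $n^{-4}$, so $\|\phi(f)-u\|\le3n^{-2}$.

\emph{Step 2: excess mass.}
Condition on $\Z$. Let $\mathcal R$ be the set of $\x$ with $P(\x)>0$, $\max_i|f_i(x_i)|\le1/4$ and $|\sum_if_i(x_i)|\le1/4$. Put $\beta=P(\mathcal R^c)$. By \eqref{eq:tail} and a union bound, $\E\beta\le Cv+o(1)$. Define
\[
e_j=q_j\One{q_j>3p_j},\qquad\bar e=\sum_je_j,\qquad\eta=\int\min\{\bar p,\bar e\},
\]
and let $\theta=\min\{1,1/\eta\}$ and $\gamma=\min\{1,\eta\}$.

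We construct a measure $\mu$ of mass $\gamma$. First select $(i,j,x)$ with density $\theta p_i(x)e_j(x)/\max\{\bar p(x),\bar e(x)\}$. Set $x_i=x'_j=x$. Draw the other coordinates of $\x$, and those of $\x'$, from their laws under $P$. Couple them so that the unordered lists agree with probability at least $1-\zeta$.

The marginal density of $\x$ is $P\Sigma$, where
\[
\Sigma(\x)=\theta\sum_k\frac{\bar e(x_k)}{\max\{\bar p(x_k),\bar e(x_k)\}},\qquad\int\Sigma\,d\mu\le\gamma(1+\gamma)\le2\gamma .
\]
Discard the following sets.
\begin{enumerate}
\item The lists disagree. This has mass at most $\zeta$.
\item $\Sigma(\x)>8$. This has mass at most $\gamma/4$.
\item $\Sigma(\x)\le8$, and either $\x\notin\mathcal R$ or $\ell(\x)<1/2$. This has mass at most $8(\beta+2\Delta)$.
\item $\max_{k\ne j}|f_k(x_k')|>1/4$ or $|\sum_{k\ne j}f_k(x_k')|>1/2$. This has mass at most $\beta$.
\end{enumerate}
On what remains, $H(\x')=H(\x)\ge e^{-1/4}/2$. Moreover $j$ is the only index with $e_j(x_j')>0$, and $\x'\notin\mathcal R$. The remaining density of $\x'$ is therefore at most
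\[
e_j(x_j')\prod_{k\ne j}p_k(x_k')\le e^{1/2}Q^n(\x')\le5\Pt(\x').
\]
Its mass is at most $5\Pt(\mathcal R^c)\le5(\beta+\Delta)$. Hence $\gamma\le C(\zeta+\beta+\Delta)$. By \eqref{eq:v} and Lemma~\ref{lem:unordered}(b),
\begin{equation}\label{eq:eta}
\E\min\{1,\eta\}\le C\bar\Delta+o(1).
\end{equation}

\emph{Step 3: the base measure.}
Take $h=\One{\bar e\le\bar p}$. Let $\hat p_i=p_i(1+u(\cdot,Z_i))$, which is a probability density, and let $\widehat P=\prod_i\hat p_i$. Splitting according to the value of $h$ gives
\[
\kappa:=\sum_i\|hq_i-\hat p_i\|_1\le3\eta+\sum_i\int p_i\,\big|e^{f_i}\One{e^{f_i}\le3}-1-u(\cdot,Z_i)\big| .
\]
For real $x$ we have $|e^x\One{e^x\le3}-1-\phi(x)|\le2\phi(x)^2$. So \eqref{eq:v} and \eqref{eq:eta} yield $\E\min\{1,\kappa\}\le C\bar\Delta+o(1)$.

If $\kappa<1$, then $h$ is admissible and $\tv(Q_h^n,\widehat P)\le\kappa$. The laws $Q_h^n$ and $\Pt$ have the same conditional law given $\X_{()}$, so their distance equals the distance between their laws of $\X_{()}$. Also $\Pt$ and $P$ give $\X_{()}$ the same law. Writing a subscript $()$ for the law of $\X_{()}$, we obtain
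\[
D\le\Delta+\min\{1,\kappa\}+\tv\big(\widehat P_{()},P_{()}\big).
\]
This bound is trivial when $\kappa\ge1$. The last term has expectation $o(1)$, by Lemma~\ref{lem:unordered}(a) applied to $\rho(1+u)$. This completes the proof.
\end{proof}

\subsection{Proving that the conditions are sharp}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:A} and Lemma~\ref{lem:reduce}, $\Err_\alpha$ is at most the probability, given $\Z$, that $L(\X^{(1)})\ne L(\X)$.

(a) Let every $p_i$ put mass $\omega$ on a common point $*$. Let $p_1$ and $p_2$ also put mass $\omega/2$ on each of two points $0,1$. The remaining mass of each $p_i$ is on a private point. Take $q_i=p_i$, except that $q_1(0)=\omega/3$ and $q_1(1)=2\omega/3$.

If $X_1$ or $X_2$ is private, no admissible rearrangement changes $X_1$, and so none changes $L$. Thus $\Err_\alpha\le4\omega^2$. If $\tv(P,Q_h^n)<\omega/30$, the four probabilities of $0,1$ at indices $1,2$ under $Q_h^n$ all lie between $14\omega/30$ and $16\omega/30$. Their odds ratio is then below $2$. But it equals $2$ for every such $h$, a contradiction.

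(b) For each $j\ge1$, take $j$ disjoint blocks, said to be of generation $j$. A block contains two values of $Z$, each of probability $\beta_j=2^{-j-2}$, and four values of $X$. Given either of its $Z$ values, $X$ is uniform on two shared points with probability $\delta_j=j^{-5/3}/2$. Otherwise $X$ equals a point private to that $Z$ value. Put $n_j=j/\beta_j$.

To make $\rho$ positive, move a little mass from each private point to all pairs $(x,z)$ that so far have probability zero. Choose these masses so small that the new pairs with $x$ or $z$ in generation $j$ have total probability at most $4^{-n_j}$. Since $\rho(x,z)\le1/\PP\{Z=z\}$, for $1\le r<2$ we have
\[
\iint\rho^r=\E\rho^{r-1}\le\sum_j2j\beta_j^{2-r}<\infty .
\]
At sample size $n=n_j$, let $Q$ agree with $Q_\star$, with one exception. For the first $Z$ value of each block of generation $j$, it splits the shared mass in proportions $1/3$ and $2/3$.

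Then $\ell\le2^n$. So the probability that $\X$ or $\X^{(1)}$ uses a new pair touching generation $j$ is at most $(1+2^n)n4^{-n}\to0$. Suppose that neither does. The counts of the private points then show that $L$ can change only if, in some block of generation $j$, both $Z$ values were observed with a shared point. This has probability at most $j(j\delta_j)^2\to0$. Hence $\E\Err_\alpha\to0$.

With probability tending to one, every $Z$ value of generation $j$ occurs at least $j/2$ times. Fix such a $\Z$ and any $h$. Since $1.1^4<2$, the odds ratio argument of (a) gives, in each block, a shared cell $(x,z)$ whose conditional probabilities under $Q_h$ and $Q_\star$ differ by a factor of at least $1.1$. Choose one such cell in each of at least $j/2$ blocks, with all discrepancies in the same direction.

The number of observations in these cells is a sum of independent indicators. Its mean under $P$ is at least $j^2\delta_j/8\to\infty$, and its mean under $Q_h^n$ differs by a factor of at least $1.1$. Chebyshev's inequality gives $\tv(P,Q_h^n)\to1$, uniformly in $h$.
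\end{proof}

\subsection{Proving the bounds for the sampler}
\begin{proof}[Proof of Theorem~\ref{thm:mcmc}]
For a kernel $K$ that is reversible with respect to $Q^n$, let $A(K)$ be the quantity \eqref{eq:A} with $\X^{(1)}\sim K(\X,\cdot)$. Integrating over the level sets of $L$ gives
\begin{equation}\label{eq:coarea}
A(K)=\int_0^\infty\big\langle\One{L>t},(I-K)\One{L>t}\big\rangle_{L^2(Q^n)}\,dt .
\end{equation}
A sweep with pairing $\sigma$ is the conditional expectation $K_\sigma$, under $Q^n$, given the unordered pairs and any unpaired coordinate. Thus $K=\E_\sigma K_\sigma$ satisfies $0\preceq K\preceq I$, and so
\[
I-K\preceq I-K^{2S}\preceq2S(I-K).
\]
By \eqref{eq:coarea}, $A(K)\le A(K^{2S})\le2SA(K)$, and $A(K)=\E_\sigma A(K_\sigma)$.

Let $d_\sigma=\tv(P,PK_\sigma)=\frac12\E_{Q^n}|L-K_\sigma L|$, so that $D_2=\E_\sigma d_\sigma$. Jensen's inequality and the triangle inequality give $d_\sigma\le A(K_\sigma)\le2d_\sigma$. Hence $D_2\le A(K^{2S})\le4SD_2$. Each copy from the sampler has kernel $K^{2S}$, so Lemma~\ref{lem:reduce} gives the stated bounds. Finally, every $Q_h^n$ is invariant under $K_\sigma$, which yields $d_\sigma\le2D$.
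\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem. \emph{Probab. Theory Related Fields}, 131:528--552, 2005.
\bibitem{BBGN} B.~Balle, J.~Bell, A.~Gasc\'on and K.~Nissim. The privacy blanket of the shuffle model. In \emph{Advances in Cryptology (CRYPTO)}, 2019.
\bibitem{BWBS} T.~B. Berrett, Y.~Wang, R.~F. Barber and R.~J. Samworth. The conditional permutation test for independence while controlling for confounders. \emph{J. R. Stat. Soc. B}, 82:175--197, 2020. arXiv:1807.05405.
\bibitem{BC} J.~Besag and P.~Clifford. Generalized Monte Carlo significance tests. \emph{Biometrika}, 76:633--642, 1989.
\bibitem{CFJL} E.~Cand\`es, Y.~Fan, L.~Janson and J.~Lv. Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B}, 80:551--577, 2018.
\bibitem{CHB} D.~Chen, R.~Hore and R.~F. Barber. Local permutation tests for conditional independence: an adaptive binning perspective. arXiv:2607.20751, 2026.
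\bibitem{HNW} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. Preprint, 2024.
\bibitem{HLP} Z.~Harchaoui, L.~Liu and S.~Pal. Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. \emph{Bernoulli}, 30, 2024.
\bibitem{JWX} S.~Jiao, Y.~Wu and J.~Xu. The broken sample problem revisited: proof of a conjecture by Bai--Hsing and high-dimensional extensions. Preprint, 2025.
\bibitem{KNBW} I.~Kim, M.~Neykov, S.~Balakrishnan and L.~Wasserman. Local permutation tests for conditional independence. \emph{Ann. Statist.}, 50, 2022. arXiv:2112.11666.
\bibitem{NCDK} Z.~Niu, A.~Chakraborty, O.~Dukes and E.~Katsevich. Reconciling model-X and doubly robust approaches to conditional independence testing. \emph{Ann. Statist.}, 52, 2024. arXiv:2211.14698.
\bibitem{PH} S.~D. Pimentel and Y.~Huang. Covariate-adaptive randomization inference in matched designs. arXiv:2207.05019, 2022.
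\bibitem{SP} R.~D. Shah and J.~Peters. The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.}, 48:1514--1538, 2020.
\bibitem{ZKL} Y.~Zhong, T.~Kuffner and S.~Lahiri. Conditional randomization rank test. arXiv:2112.00258, 2021.
\end{thebibliography}

\end{document}
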